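\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\oR}{\overline R}

\begin{document}
\title{Hydrodynamics of the asymmetric zero-range process\\ in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider attractive zero-range processes with bounded rates, site disorder, and any jump kernel with a nonzero mean. No averaging or density assumption is made on the disorder. On $\Z$, every sequence of environments has a subsequence along which an almost sure hydrodynamic limit holds for all nonatomic initial profiles, and we characterize this limit. It solves a conservation law with a space-dependent cap on the flux, and may carry Dirac masses. This settles, with corrections, conjectures of Bahadoran, Mountford, Ravishankar and Saada, and shows that their condition of dense defects is necessary. The proof uses an approximation by a deterministic lattice equation, valid in every dimension and uniform over all environments and initial configurations.
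\end{abstract}

\section{Introduction}

In the asymmetric zero-range process (AZRP) with site disorder, a site $x$ holding $n$ particles releases one of them at rate $\alpha(x)g(n)$, and this particle makes a step of law $p(.)$. When $g$ is bounded, mass accumulates at any site that is fed faster than it can emit. The large scale behaviour is then sensitive to sets of sites of density zero, and even to a single site.

For homogeneous attractive systems, the limit under Euler scaling is the entropy solution of a scalar conservation law \cite{rez}. Disorder without condensation was treated in \cite{bfl}, discontinuous macroscopic rates in \cite{cek}, and $M/M/1$ queues in tandem with i.i.d.\ rates in \cite{ks}. Our starting point is Theorem 2.1 of Bahadoran, Mountford, Ravishankar and Saada \cite{bmrs}, which concerns nearest-neighbour jumps on $\Z$ and bounded nondecreasing $g$. It has two hypotheses on the environment. The empirical distribution of $\alpha$ must converge and, for supercritical data, the sites whose rate approaches $\inf\alpha$ must be macroscopically dense. The limit is then a conservation law whose flux is constant above a critical density. Environments violating these hypotheses are the subject of conjectures in \cite[Section 3.3]{bmrs}. The closest results in that direction are those of Landim \cite{lan}, for finitely many slow sites and totally asymmetric jumps, and of Emrah, Janjigian and Sepp\"al\"ainen \cite{ejs}, which cover $M/M/1$ queues in tandem with general rates, fed by a source. For symmetric jumps and finitely many slow sites, see \cite{sx}.

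We remove both hypotheses, as well as the restriction to nearest-neighbour jumps. The environment may be any sequence $\alpha^N$ depending on the scaling parameter. On $\Z$, three features of it survive in the limit: the local distribution of the rates, the local minimal rate, and a transfer map at each point. For nearest-neighbour jumps the second determines the third. For longer jumps it does not, because particles can jump over a slow site. These data always converge along a subsequence, and they determine the hydrodynamic limit (Theorem \ref{th:main}).

The probabilistic part of the proof works in every dimension. It shows that the number of jumps from each site follows a deterministic lattice equation, with an error bound that depends neither on the environment nor on the initial configuration (Theorem \ref{th:lattice}). In dimension $d\ge2$ we do not classify the continuum limits of this equation. We show by an example that they include relaxation systems.

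Several tools are borrowed. The stack construction is due to Diaconis and Fulton \cite{df}. Comparing a random odometer with a deterministic one through the Green function is an idea from internal aggregation \cite{lbg,fl}. The implicit scheme and its error recursion come from Crandall and Liggett \cite{cl}. The transfer maps are those of fluid queueing networks \cite{cm}. Our notion of solution uses stationary profiles as test functions, as do the adapted entropies of \cite{ap}.

Section \ref{sec:results} contains the definitions and the two theorems, and Section \ref{sec:examples} their consequences. The theorems are proved in Sections \ref{sec:lattice} and \ref{sec:main}. Two auxiliary proofs are placed in Appendices \ref{app:transfer} and \ref{app:relax}. Statements of \cite{bmrs} are numbered as in its arXiv version.

\section{Notation and results}\label{sec:results}

We write $\N=\{0,1,\dots\}$, $\|\cdot\|$ for the supremum norm, and $[a,b]_N=\Z\cap[Na,Nb]$. The empirical measure of $\eta:\Z^d\to[0,\infty)$ is $\pi^N(\eta)=N^{-d}\sum_y\eta(y)\delta_{y/N}$.

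\subsection{The process and the lattice equation}

Let $p(.)$ be a probability measure on $\Z^d\setminus\{0\}$ whose support generates $\Z^d$. We assume
\[
\sum_z|z|p(z)<\infty,\qquad v:=\sum_z zp(z)\neq0,
\]
with $v>0$ if $d=1$. Set $Pw(x)=\sum_zp(z)w(x-z)$ and $Aw=Pw-w$. The random walk with transition operator $P$ is called the reversed walk. Let $G(z)$ be the expected number of visits to $z$ of the walk with steps $p(.)$ started at $0$, and let $\gamma=G(0)=\max G$. Convolution with $G$ is also denoted by $G$, so that $-AGw=w$ for summable $w$. By the renewal theorem \cite[Section 24]{spi},
\begin{equation}\label{renewal}
G(+\infty)=1/v\ \text{ and }\ G(-\infty)=0\quad\text{if }d=1,\qquad \lim_{|z|\to\infty}G(z)=0\quad\text{if }d\geq2.
\end{equation}

Let $g:\N\to[0,1]$ be nondecreasing, with $g(0)=0<g(1)$ and $\lim g=1$. An environment is any $\alpha\in[0,1]^{\Z^d}$. The AZRP $(\eta_t)$ is the Markov process on $\N^{\Z^d}$ in which a particle moves from $x$ to $x+z$ at rate $\alpha(x)g(\eta(x))p(z)$. Its \emph{odometer} $J_t(x)$ is the number of jumps from $x$ during $[0,t]$.

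For $\beta\in[0,1)$, let $\theta_\beta(n)$ be the probability on $\N$ proportional to $\beta^n/(g(1)\cdots g(n))$, and let $R(\beta)$ be its mean. Then $R$ is an increasing bijection from $[0,1)$ to $[0,\infty)$. The laws $\theta_\beta$ increase stochastically, and the $1$-Lipschitz function $g$ has mean $\beta$ under $\theta_\beta$. Hence
\begin{equation}\label{Rslope}
R(\beta')-R(\beta)\ge\beta'-\beta\qquad(\beta\le\beta').
\end{equation}
Let $\Phi=R^{-1}$, extended by $0$ to negative arguments. The \emph{lattice equation} is
\begin{equation}\label{lattice}
\partial_tV_t=\alpha\,\Phi(u_t),\qquad u_t=\eta_0+AV_t,\qquad V_0=0 .
\end{equation}
By \eqref{Rslope}, the map $V\mapsto V+\alpha\Phi(\eta_0+AV)$ is order preserving and nonexpansive for $\|\cdot\|$. So \eqref{lattice} has a unique solution in $\ell^\infty(\Z^d)$, and the comparison principle holds: a bounded subsolution on $[s,t]\times I$ lies below a bounded supersolution, provided it does so at time $s$ and outside $I$. Moreover $u_t\ge0$, and $t\mapsto V_t(x)$ is nondecreasing and $\alpha(x)$-Lipschitz.

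\subsection{The macroscopic environment}

Here $d=1$. Let $\cL$ be the set of nondecreasing $1$-Lipschitz functions $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$. We extend them by $0$ to negative times. The largest $\beta$-Lipschitz minorant of $\sigma$ is
\[
M_\beta\sigma(t)=\min_{0\le s\le t}\,[\sigma(s)+\beta(t-s)].
\]
It is the cumulative output of a fluid queue with capacity $\beta$ and cumulative input $\sigma$.

Given an environment $\alpha$, a finite set $I\subset\Z$ and $\sigma\in\cL$, call a family $(W(\cdot,y))_{y\in\Z}$ in $\cL$ \emph{admissible} if
\[
W(\cdot,y)\le\sigma\ \text{ and }\ AW(\cdot,y)\ge0\ \text{ for all }y,\qquad W(\cdot,y)\text{ is $\alpha(y)$-Lipschitz for }y\in I.
\]
The supremum $W^I$ of all admissible families is admissible. It describes a fluid that arrives from $-\infty$, is routed by $p(.)$, and is delayed only at the sites of $I$. The \emph{transfer map} of $I$ is
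\[
\Gamma_I\sigma=\lim_{y\to+\infty}W^I(\cdot,y).
\]
Set $\vartheta=1/(v\gamma)$. By \eqref{renewal}, this is the probability that a walk coming from far away visits a given site. It equals $1$ if $p(z)=0$ for all $z\ge2$.

\begin{lemma}\label{lem:transfer}
(a) We have $W^I=PW^I$ outside $I$, and $W^I(\cdot,y)=M_{\alpha(y)}[PW^I(\cdot,y)]$ for $y\in I$. If $q(y)$ is the probability that the reversed walk from $y$ visits $I$, then $W^I\ge(1-q)\sigma$. With $m=AW^I\ge0$,
\[
W^I=\sigma-Gm,\qquad \Gamma_I\sigma=\sigma-v^{-1}\sum_{y\in I}m(\cdot,y).
\]
(b) $\Gamma_I\sigma$ is nonincreasing in $I$. If $r\ge0$ and $\sigma_1\le\sigma_2(\cdot-r)+L$ on $[0,T]$, then $\Gamma_I\sigma_1\le(\Gamma_I\sigma_2)(\cdot-r)+L$ on $[0,T]$.

\noindent(c) If $\beta=\alpha(y_0)=\min_I\alpha$ with $y_0\in I$, then
$M_\beta\sigma\le\Gamma_I\sigma\le(1-\vartheta)\sigma+\vartheta M_\beta\sigma$.
The second inequality is an equality if $\sigma$ is $\alpha(y)$-Lipschitz for every $y\in I\setminus\{y_0\}$.
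\end{lemma}

This lemma is proved in Appendix \ref{app:transfer}.

\begin{definition}\label{def:env}
A sequence of environments $(\alpha^N)$ \emph{converges to $(Q,c,\Gamma)$} if the following hold.

\noindent(E1) $N^{-1}\sum_y\delta_{(y/N,\alpha^N(y))}$ converges vaguely on $\R\times[0,1]$ to $dx\,Q(x,da)$.

\noindent(E2) For all $x\in\R$, $\sigma\in\cL$ and $t\ge0$, with $I=[x-\delta,x+\delta]_N$ and $\Gamma_I$ computed in $\alpha^N$,
\[
\min_I\alpha^N\longrightarrow c(x),\qquad \Gamma_I\sigma(t)\longrightarrow\Gamma_x\sigma(t),
\]
both in the sense of $\lim_{\delta\to0}\liminf_N$ and in the sense of $\lim_{\delta\to0}\limsup_N$.
\end{definition}

The function $c$ is lower semicontinuous. If $c>\beta$ on $[a,b]$, there is $\beta'>\beta$ such that $\alpha^N\ge\beta'$ on $[a,b]_N$ for large $N$. The equilibrium density
\[
\oR(x,\beta)=\int R(\beta/a)\,Q(x,da),\qquad \beta<c(x),
\]
is then essentially bounded on $[a,b]$, and it satisfies \eqref{Rslope} in $\beta$. The maps $\Gamma_x$ inherit the comparison property in Lemma \ref{lem:transfer}(b), and
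\begin{equation}\label{Gammabounds}
M_{c(x)}\sigma\le\Gamma_x\sigma\le(1-\vartheta)\sigma+\vartheta M_{c(x)}\sigma .
\end{equation}
In particular $\Gamma_x=M_{c(x)}$ for nearest-neighbour jumps, and the limit then reduces to the pair $(Q,c)$.

\subsection{The hydrodynamic limit}

Let $\rho_0$ be a nonatomic nonnegative Radon measure on $\R$. The macroscopic unknown is a function $U(t,x)$, such that $vU(t,x)$ is the mass that has crossed $x$ by time $t$. We require that $U(\cdot,x)\in\cL$ for all $x$, that $U(t,\cdot)$ is right continuous, and that
\begin{equation}\label{rhot}
\rho_t:=\rho_0-v\,\partial_xU(t,\cdot)
\end{equation}
is a nonnegative Radon measure. A point $x$ is \emph{regular} if $U(\cdot,x)=U(\cdot,x-)$. All but countably many points are regular. On an interval where $c>\beta$, define up to an additive constant
\[
H_\beta(t,x)=U(t,x)-\beta t+\frac1v\int^x\big[\oR(y,\beta)\,dy-\rho_0(dy)\big].
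\]
This function compares $U$ with the stationary flow of current $v\beta$.

\begin{definition}\label{def:sol}
Such a function $U$ is a \emph{solution} with initial datum $\rho_0$ if the following hold.

\noindent(S1) $U(\cdot,x)=\Gamma_x\,U(\cdot,x-)$ for every $x\in\R$.

\noindent(S2) Let $0\le s<t$, let $a<b$ be regular, and let $0<\beta<\min_{[a,b]}c$. Then $H_\beta(t,b)$ lies between the infimum and the supremum of the numbers
\[
H_\beta(t',a)\quad(s\le t'\le t),\qquad H_\beta(s,x-)\ \text{ and }\ H_\beta(s,x-)-\gamma\rho_s(\{x\})\quad(a<x\le b).
\]
\end{definition}

Condition (S2) is a maximum principle with respect to the left and bottom sides of a rectangle, and it plays the role of the entropy condition. For nearest-neighbour jumps, the last number in it is simply $H_\beta(s,x)$.

\begin{theorem}\label{th:main}
Let $d=1$.

\noindent(i) Every sequence of environments has a convergent subsequence.

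\noindent(ii) Let $(\alpha^N)$ converge to $(Q,c,\Gamma)$. For every nonatomic $\rho_0$, there is exactly one solution $U$.

\noindent(iii) Let moreover $(\eta^N_t)$ be the AZRP in the environment $\alpha^N$, and assume $\pi^N(\eta_0^N)\to\rho_0$ vaguely. Then almost surely, for all $t\ge0$ and all regular $x$,
\[
\pi^N(\eta^N_{Nt})\to\rho_t\ \text{ vaguely},\qquad N^{-1}J^N_{Nt}(\lfloor Nx\rfloor)\to U(t,x).
\]
\end{theorem}

In (ii) and (iii), $N$ may be restricted to a subsequence, and the processes for different $N$ may be coupled in any way. If the initial configurations are random and converge in probability, conditioning gives convergence in probability. Initial atoms are excluded because the microscopic position of an atom relative to a slow site affects the limit. The next result has no such restriction.

\begin{theorem}\label{th:lattice}
Let $d\ge1$, $\eps>0$ and $k\in\N$. There is a constant $C$, depending only on $p,g,\eps,k$, such that for all $\alpha\in[0,1]^{\Z^d}$, $\eta_0\in\N^{\Z^d}$, $x\in\Z^d$ and $T\ge1$,
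\begin{equation}\label{uniform}
\Prob\Big(\sup_{t\le T}|J_t(x)-V_t(x)|>\eps T\Big)\le CT^{-k}.
\end{equation}
Consequently, for any sequences $(\alpha^N)$, $(\eta^N_0)$ and any $\chi\in C^1_c(\R^d)$, the integral of $\chi$ against $\pi^N(\eta^N_{Nt})-\pi^N(u^N_{Nt})$ tends to $0$ almost surely, locally uniformly in $t$.
\end{theorem}

\noindent\emph{Remarks on the proofs.} We use no block estimate. Instead we discretize \eqref{lattice} implicitly in time. Each step of this scheme yields a profile of emission rates, which is stationary for the process once sources and sinks are added. A stabilization procedure lets us compare the odometers of the true and stationary processes, although their configurations are not ordered. This gives Theorem \ref{th:lattice}. The proof of Theorem \ref{th:main} is then deterministic.

\section{Discussion and examples}\label{sec:examples}

Except in Proposition \ref{prop:relax}, we take $d=1$, and $U$ is a solution.

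\subsection{The flux function}

Let $c_-(x)=\liminf_{y\uparrow x}c(y)\ge c(x)$.

\begin{lemma}\label{lem:lip}
The function $U(\cdot,x-)$ is $c_-(x)$-Lipschitz. Every point with $c_-(x)=c(x)$ is regular.
\end{lemma}

\begin{proof}
Take $y_i\uparrow x$ with $c(y_i)\to c_-(x)$, and set $\sigma_i=U(\cdot,y_i-)$. By (S1) and \eqref{Gammabounds},
\[
0\le\vartheta\,(\sigma_i-M_{c(y_i)}\sigma_i)\le U(\cdot,y_i-)-U(\cdot,y_i)\longrightarrow0 .
\]
Hence $U(\cdot,x-)$ is fixed by $M_{c_-(x)}$. If $c_-(x)=c(x)$, it is also fixed by $\Gamma_x$, by \eqref{Gammabounds}.
\end{proof}

Define the flux by
\[
f(x,r)=v\,\sup\big(\{0\}\cup\{\beta\in(0,c(x)):\ \oR(x,\beta)\le r\}\big).
\]
It is the inverse of $\oR(x,\cdot)$, multiplied by $v$ and capped at $vc(x)$. Set $H(t,x)=vU(t,x)-\int_0^x\rho_0(dy)$, so that $\rho_t=-\partial_xH$.

\begin{proposition}\label{prop:visc}
On any open interval where $c$ and $x\mapsto Q(x,\cdot)$ are continuous, $H$ is a continuous viscosity solution of $\partial_tH=f(x,-\partial_xH)$.
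\end{proposition}

\begin{proof}
By Lemma \ref{lem:lip}, $H$ is continuous there and $0\le\partial_tH\le vc(x)$. Let a $C^1$ function touch $H$ at $(t,x)$, $t>0$, with gradient $(\lambda,-r)$. Then $0\le\lambda\le vc(x)$.

Suppose it touches from above and $\lambda>f(x,r)$. Choose $\beta$ with $f(x,r)<v\beta<\lambda$. Then $\beta<c(x)$ and $\oR(x,\beta)>r$. On a small rectangle with upper right corner $(t,x)$, the function $H_\beta$ therefore has a strict maximum at that corner. This contradicts (S2). If it touches from below and $\lambda<f(x,r)$, choose $\lambda<v\beta<f(x,r)$. Then $\oR(x,\beta)<r$, and $H_\beta$ has a strict minimum at the corner, which is again impossible.
\end{proof}

This is the integrated form of the entropy formulation of
\begin{equation}\label{claw}
\partial_t\rho+\partial_xf(x,\rho)=0 .
\end{equation}
In particular, suppose $f$ does not depend on $x$ and $\rho_0$ has a bounded density. Since $f$ is Lipschitz, the Cauchy problem has a unique continuous viscosity solution \cite{cli}, and $-\partial_xH$ is the entropy solution of \eqref{claw} \cite{kr}.

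\subsection{The defect density condition}

Fix an environment $\alpha$ whose empirical distributions on $[0,n]$ and on $[-n,0]$ converge to a law $Q_0$. This is Assumption 2.1 of \cite{bmrs}, and it gives (E1) with $Q(x,\cdot)=Q_0$. Let $c_*=\inf\alpha$, and let $f_*$ be the flux associated with $Q_0$ and the constant cap $c_*$. It is constant above $\rho_c=\int R(c_*/a)Q_0(da)$, where $\rho_c=0$ if $c_*=0$. Assumption 2.2 of \cite{bmrs} asks for an increasing sequence of sites $(x_n)_{n\in\Z}$ such that $\alpha(x_n)\to c_*$ and $x_{n+1}/x_n\to1$ as $n\to\pm\infty$. Equivalently,
\begin{equation}\label{dense}
\lim_{N\to\infty}\ \min_{[a,b]_N}\alpha=c_*\qquad\text{for all }a<b .
\end{equation}

\begin{corollary}\label{cor:sharp}
For any kernel $p(.)$ as above, \eqref{dense} is necessary and sufficient for the hydrodynamic limit to be the entropy solution with flux $f_*$ for all bounded initial densities.
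\end{corollary}

\begin{proof}
Under \eqref{dense}, every convergent subsequence has $c\equiv c_*$, and Proposition \ref{prop:visc} applies on $\R$.

If \eqref{dense} fails, some convergent subsequence has $c\ge c'>c_*$ on an interval. Choose $c_*<\beta_1<\beta<\beta'<\beta_2<c'$. Let the initial density be $\oR(\beta_1)$ to the left of the midpoint of this interval, and $\oR(\beta_2)$ to its right. Both values exceed $\rho_c$, so the entropy solution with flux $f_*$ is stationary. If it were the limit, $U(t,x)=U(t)$ would not depend on $x$. On the left half of the interval we would have $H_\beta=U(t)-\beta t+\lambda x$ with $\lambda>0$. Then (S2) with $s=0$ gives $U(t)\le\beta t$ for small $t$. On the right half, the same argument with $H_{\beta'}$ gives $U(t)\ge\beta't$ for small $t$, a contradiction.
\end{proof}

\begin{remark}
For bounded $\rho_0\le\rho_c$, condition \eqref{dense} is not needed, as in \cite{bmrs}. Indeed, let $U$ be the solution for $\alpha$ modified to equal $c_*$ at the sites $\pm n^2$. It corresponds to the entropy solution, so it is continuous, $c_*$-Lipschitz in $t$, and $\rho_t\le\rho_c$. For any $c\ge c_*$ it thus satisfies (S1), and (S2) for $\beta<c_*$. For $\beta\ge c_*$, (S2) holds because $H_\beta$ is nonincreasing in $t$ and nondecreasing in $x$.
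\end{remark}

\subsection{Sparse defects}\label{sub:sparse}

We now take nearest-neighbour jumps and consider the environments of \cite[Section 3.3]{bmrs}. They are built from a law $Q_0$ with quantile function $F^{-1}$, a number $c_*<C:=\inf\operatorname{supp}Q_0$, and two increasing sequences $(x_n)$, $(y_n)$. For $y_n\le y<y_{n+1}$ one sets $\alpha(y)=F^{-1}((y-y_n)/(y_{n+1}-y_n))$, except at the defects $x_n$, whose rates are at least $c_*$ and tend to $c_*$. Each sequence grows either like $\pm|n|^{\kappa'}$ or like $\pm\kappa^{|n|}$, with $\kappa,\kappa'>1$.

Let $N$ run through the values $\lfloor\kappa^n\rfloor$, and let $B=\{\pm\kappa^j:j\in\Z\}$. Let $\bar\alpha(x)$ be $F^{-1}$ evaluated at the relative position of $x$ between the two neighbouring points of $B$, and let $f_{\rm hom}=v\Phi$. Definition \ref{def:env} is checked directly, with the following limits.
\begin{center}
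\begin{tabular}{c|c|c|c|c}
Example of \cite{bmrs}&geometric&$Q(x,\cdot)$&$c(x)$ off $B\cup\{0\}$&flux off $B\cup\{0\}$\\\hline
3.3&$(x_n)$&$Q_0$&$C$&that of $Q_0$, capped at $vC$\\
3.4&$(y_n)$&$\delta_{\bar\alpha(x)}$&$c_*$&$\min\{\bar\alpha(x)f_{\rm hom},\,vc_*\}$\\
3.5&both&$\delta_{\bar\alpha(x)}$&$\bar\alpha(x)$&$\bar\alpha(x)f_{\rm hom}$
\end{tabular}
\end{center}
In all three cases $c=c_*$ on $B\cup\{0\}$. Example 3.4 also allows $c_*=C$ with no defects, and it then follows the last row. Theorem \ref{th:main} gives the hydrodynamic limit in every case. Atoms can appear only in the first and last rows, at points of $B$. At such a point, write $m(t)=\rho_t(\{x\})$ and $j_\pm=v\partial_tU(\cdot,x\pm)$. Then (S1) reads
\[
m(t)=\max_{s\le t}\int_s^t(j_--vc_*)\,dt' .
\]
Hence, for almost every $t$,
\begin{equation}\label{bc}
m'=j_--j_+,\qquad j_+=vc_*\ \text{ if }m>0,\qquad j_+=j_-\le vc_*\ \text{ if }m=0 .
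\end{equation}

This confirms the conjectured formation of Dirac masses and their growth law, with the flux between defects as in the table. Two of the conjectured formulas need correction. First, the trace relation $\rho(x+)=\rho(x-)\wedge\rho_c$ fails while a condensate drains, since the outflow then remains $vc_*$. Second, the factor $\bar\alpha$ must not multiply the cap: the flux proposed for Example 3.4 was $\bar\alpha(x)\min\{f_{\rm hom},vc_*\}$. To see that the difference matters, take $c_*<C$ and a constant initial density larger than $R(c_*/C)$. Then $U=c_*t$ is the solution, so this density is stationary. It does not solve the proposed equation unless $\bar\alpha$ is constant.

\subsection{Longer jumps and higher dimensions}

Consider Example 3.3 with a general kernel. At $x\in B$, the function $U(\cdot,x-)$ is $C$-Lipschitz by Lemma \ref{lem:lip}. So Lemma \ref{lem:transfer}(c) gives
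\[
U(\cdot,x)=(1-\vartheta)\,U(\cdot,x-)+\vartheta\,M_{c_*}U(\cdot,x-).
\]
A fraction $1-\vartheta$ of the flow ignores the defect, and the outflow may exceed $vc_*$. For instance $\vartheta=2/3$ if $p(1)=p(2)=1/2$. With this kernel, two adjacent defects cannot be jumped over, and they give $\Gamma_x=M_{c_*}$. Thus $(Q,c)$ does not determine $\Gamma$.

In higher dimensions, defects of density of order $1/N$ exchange mass with the flow at a finite macroscopic rate. The effect is analogous to the capacity term of Cioranescu and Murat \cite{cio}. Fix $c_*\in(0,1)$, $\lambda>0$ and a nonnegative $\rho_0\in C_c(\R^d)$. Consider the system
\[
\partial_t(r+m)+v\cdot\nabla\Phi(r)=0,\qquad
\partial_tm=\frac\lambda\gamma\begin{cases}\Phi(r)-c_*&\text{if }m>0,\\ (\Phi(r)-c_*)^+&\text{if }m=0,\end{cases}
\]
with $(r,m)=(\rho_0,0)$ at time $0$. We understand it in the mild sense, that is, through the scheme
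\begin{equation}\label{relax}
r_k+m_k+\tau\,v\cdot\nabla\Phi(r_k)=r_{k-1}+m_{k-1},\qquad
m_k=\big[m_{k-1}+\tau\lambda\gamma^{-1}(\Phi(r_k)-c_*)\big]^+ .
\end{equation}
Each step is an ordinary differential equation along the lines parallel to $v$, solved with $r_k=0$ far upstream.

\begin{proposition}\label{prop:relax}
Let $d\ge2$. Let the $\alpha^N(y)$ be i.i.d., equal to $c_*$ with probability $\lambda/N$ and to $1$ otherwise. Independently, let the $\eta^N_0(y)$ be independent Poisson variables with means $\rho_0(y/N)$. For $t>0$ and $\tau=t/n$, the measure $(r_n+m_n)dx$ has a vague limit $\rho_t$ as $n\to\infty$, and $\pi^N(\eta^N_{Nt})\to\rho_t$ in probability.
\end{proposition}

The proof is in Appendix \ref{app:relax}.

\section{Proof of Theorem \ref{th:lattice}}\label{sec:lattice}

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(T^{-k})$ for every $k$. The implied constants may depend on $p$, $g$ and on parameters fixed before $T\to\infty$, but never on the environment or on configurations. Polynomially many such events may be intersected. We put $\Delta=T^{9/10}$.

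\subsection{Reduction to finite volume}

By translation it suffices to prove \eqref{uniform} for $x=0$. Let $\Lambda=\{y\in\Z^d:|y|\le T^{3/2}\}$. Let $J^\Lambda$ be the odometer of the process on $\Lambda$ in which particles leaving $\Lambda$ are removed. Let $V^\Lambda$ solve \eqref{lattice} in $\Lambda$ and vanish outside. By Markov's inequality, the reversed walk from $0$ leaves $\Lambda$ within $n$ steps with probability at most $CnT^{-3/2}$.

Let $D_t(y)$ be $T$ times the probability that the rate one reversed walk from $y$ has left $\Lambda$ by time $t$. In $\Lambda$ we have $\partial_tD=AD\ge0$, so $V^\Lambda+D$ is a supersolution there. Hence $V^\Lambda\le V\le V^\Lambda+D$ up to time $T$, and $D_T(0)=O(\sqrt T)$.

Under the basic coupling, $J(0)-J^\Lambda(0)$ counts the jumps from $0$ of second class particles. Each of these particles enters $\Lambda$ at a ring of a rate one clock located outside $\Lambda$, and then jumps at rate at most one. Attach to each such ring its own independent rate one walk, whose path the particle follows at a slower pace. Consider the rings in $[0,T]$ whose walk enters $\Lambda$ at once and reaches $0$ within time $T$ without leaving $\Lambda$. Their number is Poisson. By reversing the paths, its mean is at most $T\cdot C(T+1)T^{-3/2}$. The number of visits of each of these walks to $0$ is dominated by a geometric variable with mean $\gamma$. So w.o.p.\ $0\le J_t(0)-J_t^\Lambda(0)\le\Delta$ for all $t\le T$.

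From now on we work in $\Lambda$ and drop the superscript. Functions on $\Lambda$, including constants, are extended by $0$. Thus $A1\le0$ on $\Lambda$. In this section $G=(-A)^{-1}$ is the Green operator of $\Lambda$, and $G(x,y)$ is the expected number of visits to $x$ from $y$ before leaving $\Lambda$. The sum $\sum_yG(x,y)$ is the mean exit time of the reversed walk, which has a nonzero drift. Therefore
\begin{equation}\label{green}
G(x,y)\le\gamma,\qquad\sum_yG(x,y)\le CT^{3/2}.
\end{equation}
Bernstein's inequality then gives the following. If the $Y(y)$ are independent and centered, with $\E\exp(|Y(y)|/(CT^{1/10}))\le C$, then
\begin{equation}\label{bern}
\|GY\|\le\Delta\quad\text{w.o.p.}
\end{equation}

\subsection{Stacks and stabilization}

Give each $y\in\Lambda$ a stack of independent instructions $Z_{y,1},Z_{y,2},\dots$ with law $p(.)$. The $j$th particle to leave $y$ goes to $y+Z_{y,j}$. For $w\in\N^\Lambda$, using the first $w(y)$ instructions at each $y$ changes the configuration by
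\[
\sA w(x)=\sum_y\#\{j\le w(y):\ y+Z_{y,j}=x\}-w(x).
\]
Take also independent Poisson rings $(t,x,b)$ with intensity $dt\,db$ on $(0,\infty)\times(0,2]$ at each $x\in\Lambda$. Set $g=0$ on the negative integers. The process started from $\zeta$ is $\zeta+\sA J_t$, where $J(x)$ increases by one at the ring $(t,x,b)$ if and only if
\begin{equation}\label{rule}
b\le\alpha(x)\,g\big((\zeta+\sA J_{t-})(x)\big).
\end{equation}
Consider any $\N^\Lambda$-valued process that changes only by unit increases at the rings of the corresponding site. Call it a \emph{subsolution for $\zeta$} if it increases only when it satisfies \eqref{rule}, and a \emph{supersolution for $\zeta$} if it increases whenever it satisfies \eqref{rule}. If $w\le w'$ and $w(x)=w'(x)$, then $\sA w(x)\le\sA w'(x)$. By induction on the rings, a subsolution that starts below a supersolution stays below it.

\begin{lemma}\label{lem:mart}
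Let $w_0=0$ and $w_{n+1}=w_n+\one_{\{y_n\}}$, where $y_n$ is chosen using the instructions already read and randomness independent of the stacks. Then w.o.p.\ $\|G\sA w_n+w_n\|\le\Delta$ for all $n$ such that $\|w_n\|\le10T$.
\end{lemma}

\begin{proof}
Fix $x$. When a new instruction $Z$ is read at $y$, the quantity $(G\sA w_n+w_n)(x)$ changes by $G(x,y+Z)-G(x,y)+\one_{\{x=y\}}$. This increment is centered and bounded by $\gamma$. The sum of its variances over $y\in\Lambda$ is
\[
\sum_{y\in\Lambda}\sum_zp(z)G(x,y+z)^2-\sum_{y\in\Lambda}\big(G(x,y)-\one_{\{x=y\}}\big)^2\le2G(x,x)-1\le2\gamma .
\]
Until some coordinate of $w_n$ exceeds $10T$, the predictable quadratic variation is therefore at most $CT$. By Freedman's inequality \cite{fre}, the stopped martingale ever exceeds $\Delta$ in absolute value with probability at most $2\exp(-\Delta^2/(2CT+2\gamma\Delta))$.
\end{proof}

Let $\zeta\in\Z^\Lambda$ and $\zeta'\in(\Z\cup\{+\infty\})^\Lambda$ be independent of the stacks. To \emph{stabilize $\zeta$ against $\zeta'$}, start from $w_0=0$. As long as there is a site where $\zeta+\sA w_n>\zeta'$, increase $w_n$ by one at the first such site. Stop also if a coordinate reaches $\lfloor10T\rfloor$, and call the result $w^*$. The unread instructions form new stacks with the original law, independent of everything else. We denote their operator by $\sA'$, so that $\sA(w^*+w)=\sA w^*+\sA'w$.

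\begin{lemma}\label{lem:stab}
For deterministic $\zeta,\zeta'$, suppose $\zeta+Aw\le\zeta'$ for some $w:\Lambda\to[0,9T]$. Then w.o.p.\ $\zeta+\sA w^*\le\zeta'$ and $w^*\le w+2\Delta$.
\end{lemma}

\begin{proof}
Work on the event of Lemma \ref{lem:mart}, and let $Y_n=-G\sA w_n$. At a site where $w_n>0$ we have $\zeta+\sA w_n\ge\zeta'$, hence $AY_n=\sA w_n\ge Aw$. At the other sites $Y_n\le\Delta\le w+\Delta$. The maximum principle gives $Y_n\le w+\Delta$ everywhere, so $w_n\le w+2\Delta$. For large $T$ the level $\lfloor 10T\rfloor$ is thus never reached.
\end{proof}

\subsection{Stationary open networks}

Fix $\eps\in(0,1/2)$ and put $\beta_0=1/(1+\eps)$. Let $S\subset\Lambda$, and let $\psi,\alpha':\Lambda\to[0,2]$ satisfy $\psi\le\beta_0\alpha'$ outside $S$. We define a process $\xi_t$ on $\Lambda\setminus S$ as follows.
\begin{itemize}
\item A site $x\in S$ emits particles at rate $\psi(x)$, and absorbs those it receives.
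\item A site $x\notin S$ emits at rate $\alpha'(x)g(\xi(x))$. Emitted particles make a step of law $p(.)$.
\item A particle that jumps to $x\notin S$ is killed with probability $\kappa(x)=(A\psi)^+(x)/P\psi(x)$.
\item New particles are injected at $x\notin S$ at rate $(A\psi)^-(x)$.
\end{itemize}
Here $0/0=0$. This is an open Jackson network, and $\psi$ solves its traffic equations, because $(1-\kappa)P\psi+(A\psi)^-=\psi$. By Jackson's theorem \cite{jac}, the product of the laws $\theta_{\psi(x)/\alpha'(x)}$ is invariant. We start from this measure, and write $K_t(x)$ for the number of emissions from $x$ up to time $t$. The network is constructed from the rings and stacks as in \eqref{rule}, with independent injections and an independent sequence of killing coins at each site.

\begin{lemma}\label{lem:open}
For $h\le T$, w.o.p.\ $\|K_h-h\psi\|\le\Delta$.
\end{lemma}

\begin{proof}
For $x\in S$, the variable $K_h(x)$ is Poisson. For $x\notin S$, use an equivalent construction. Draw the whole route of each particle in advance, and let each site emit a uniformly chosen particle. Let $F_t$ be the number of future departures from $x$ of the particles present at time $t$. Let $F'$ be the total number of departures from $x$ of the particles that enter $\Lambda\setminus S$ during $(0,h]$. Then
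\[
K_h(x)=F_0-F_h+F'.
\]
By stationarity $F_0$ and $F_h$ have the same law, and $\E F'=\E K_h(x)=h\psi(x)$.

A route from $y$ visits $x$ with probability at most $G(x,y)$. Given that it does, the number of visits is dominated by a geometric variable with mean $\gamma$. Also, $\xi_0(y)$ is dominated by $\theta_{\beta_0}$, which has an exponential moment. So $F_0$ is a sum over $y$ of independent variables whose $j$th moments are at most $j!\,C^jG(x,y)$. By \eqref{green} and Bernstein's inequality, $F_0$ and $F_h$ are w.o.p.\ within $\Delta/3$ of their common mean. The same holds for $F'$, which is compound Poisson with mean at most $2T$ and with geometrically dominated jumps.
\end{proof}

\subsection{One time step}

Set $\ell_0=3(1+R(\beta_0))/\eps^2$. In the next lemma, $h/T\in(0,1]$ is a fixed parameter.

\begin{lemma}\label{lem:step}
Let $u:\Lambda\to[0,\infty)$ and $\varphi=\alpha\Phi(u)$ satisfy $hA\varphi\le u/\ell_0$. Let $w:\Lambda\to[0,8T]$, and let $J$ be the odometer of the process started from $\eta\in\N^\Lambda$.

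\noindent(i) If $\eta+Aw\le u$, then w.o.p.\ $J_h\le h\varphi+w+3\eps h$.

\noindent(ii) If $u-hA\varphi+Aw\le\eta$, then w.o.p.\ $J_h\ge h\varphi-w-3\eps h$.
\end{lemma}

\begin{proof}
\emph{Proof of (i).} Take the network with
\[
\psi=\varphi+2\eps,\qquad S=\{\psi\ge\alpha\},\qquad\alpha'=\alpha+\eps .
\]
Outside $S$ we have $\varphi/\alpha+\eps/2\le\psi/\alpha'\le\beta_0$. By \eqref{Rslope}, $u+\eps/2\le\E\xi_0\le R(\beta_0)$ there. Since $A\psi\le A\varphi$, and $P\psi>\psi\ge2\eps$ wherever $A\psi>0$, we get $\kappa\le R(\beta_0)/(2\eps h\ell_0)$.

Let $D(x)$ be the number of kills prescribed by the first $\lfloor3h\rfloor$ coins at $x$. Then $\E D\le\eps/2$. Particles jump to $x$ at rate at most $2$. So w.o.p.\ at most $D(x)$ of them are killed at $x$ by time $h$, for every $x\notin S$.

Define $\zeta'=\xi_0-D$ and $Y=\zeta'-\E\zeta'$ outside $S$. On $S$, put $\zeta'=+\infty$ and $Y=0$. By \eqref{bern}, w.o.p.\ the function $w'=w-GY+\Delta$ lies between $0$ and $w+2\Delta$. It satisfies
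\[
\eta+Aw'\le u+Y\le\zeta'.
\]
Stabilize $\eta$ against $\zeta'$. By Lemma \ref{lem:stab}, applied conditionally on $\zeta'$, w.o.p.\ $w^*\le w+4\Delta$ and $\eta+\sA w^*\le\zeta'$.

Now run $J$ with the original stacks, and the network with the unread stacks and the same rings. W.o.p., outside $S$ and for $t\le h$,
\[
\eta+\sA(w^*+K_t)\le\xi_0-D+\sA'K_t\le\xi_t .
\]
Since $\alpha'\ge\alpha$, and $\psi\ge\alpha$ on $S$, the process $w^*+K$ is a supersolution for $\eta$. Hence $J_h\le w^*+K_h\le w+h\psi+5\Delta$, by Lemma \ref{lem:open}.

\medskip\noindent\emph{Proof of (ii).} Take the network with
\[
\psi=(1-\eps)(\varphi-\eps)^+,\qquad S=\emptyset,\qquad\alpha'=\alpha .
\]
Let $B(x)$ be the number of injections at $x$ during $[0,h]$, and let $r=\E\xi_0$. We claim that
\begin{equation}\label{slack}
r+(1-\eps)^{-1}\E B\le u-hA\varphi .
\end{equation}
Where $\varphi\le\eps$, the left side vanishes and the right side is nonnegative. Where $\varphi>\eps$, we have $A\psi\ge(1-\eps)A\varphi$, so $\E B\le(1-\eps)h(A\varphi)^-$. At such a site $r\le R(\beta_0)$, and $r+\eps\le u$ by \eqref{Rslope}. Therefore
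\[
r\le(1-1/\ell_0)(r+\eps)\le(1-1/\ell_0)u\le u-h(A\varphi)^+,
\]
and \eqref{slack} follows.

Let $\zeta=\xi_0+B$ and $Y=\xi_0-r+(B-\E B)\one_{\{\E B\le T^{1/10}\}}$. W.o.p.\ $B\le(1-\eps)^{-1}\E B$ at all sites where $\E B>T^{1/10}$. Then $\zeta-Y\le u-hA\varphi$ by \eqref{slack}. By \eqref{bern}, w.o.p.\ the function $w'=w+GY+\Delta$ lies between $0$ and $w+2\Delta$, and
\[
\zeta+Aw'\le\zeta-Y+Aw\le\eta .
\]
Stabilize $\zeta$ against $\eta$. W.o.p.\ $w^*\le w+4\Delta$ and $\zeta+\sA w^*\le\eta$.

This time run the network with the original stacks, and $J$ with the unread stacks and the same rings. For $t\le h$ we have $\xi_t\le\zeta+\sA K_t$ and $\zeta+\sA(w^*+J_t)\le\eta+\sA'J_t$. So $K$ is a subsolution and $w^*+J$ a supersolution for $\zeta$. Hence $J_h\ge K_h-w^*\ge h\psi-w-5\Delta$. It remains to note that $\psi\ge\varphi-2\eps$.
\end{proof}

\subsection{Iteration}

Fix integers $n\ge1$ and $\ell\ge\ell_0$, and put $\tau=T/n$, $h=\tau/\ell$. The implicit scheme for \eqref{lattice} is
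\begin{equation}\label{scheme}
V^0=0,\qquad V^k=V^{k-1}+\tau\varphi^k,\qquad\varphi^k=\alpha\Phi(u^k),\qquad u^k=\eta_0+AV^k .
\end{equation}
The operator $V\mapsto-\alpha\Phi(\eta_0+AV)$ is the identity minus a nonexpansive map, so it is $m$-accretive. Thus \eqref{scheme} has a unique solution. The estimate of \cite{cl} states that $k$ implicit steps of size $\tau$ approximate the solution within $2\tau\sqrt k$ times the norm of the initial velocity. Here this gives
\begin{equation}\label{CL}
\|V^k-V_{k\tau}\|\le2T/\sqrt n\qquad(k\le n).
\end{equation}
We have $u^k-u^{k-1}=\tau A\varphi^k$, and $A\varphi^k\ge0$ wherever $u^k<0$. By induction $u^k\ge0$. It follows that $hA\varphi^k\le u^k/\ell$, as required in Lemma \ref{lem:step}.

For $j\le n\ell$, let $Y_j=G(\eta_0-\eta_{jh})$, so that $\eta_{jh}=\eta_0+AY_j$. W.o.p.\ every site makes at most $(1+\eps)h$ jumps in each interval $(jh,(j+1)h]$. By Lemma \ref{lem:mart}, w.o.p.\ also $\|Y_j-J_{jh}\|\le\Delta$. Put
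\[
e_{j,k}=\|Y_j-V^k\|,\qquad\bar e_{j,k}=(1-\ell^{-1})e_{j,k}+\ell^{-1}e_{j,k-1}.
\]
These numbers are w.o.p.\ at most $3T$. We claim that w.o.p.
\begin{equation}\label{recursion}
e_{j+1,k}\le\bar e_{j,k}+6\eps h\qquad(0\le j<n\ell,\ 1\le k\le n).
\end{equation}

To prove this, condition on the process up to time $jh$. The function $w=V^k+e_{j,k}-Y_j$ is nonnegative and satisfies $\eta_{jh}+Aw\le u^k$. Lemma \ref{lem:step}(i) gives
\[
Y_{j+1}\le V^k+e_{j,k}+h\varphi^k+4\eps h .
\]
We also have $Y_{j+1}\le Y_j+2h\le V^k-\tau\varphi^k+e_{j,k-1}+2h$. Averaging these two bounds with weights $1-\ell^{-1}$ and $\ell^{-1}$ yields $Y_{j+1}-V^k\le\bar e_{j,k}+6\eps h$.

For the lower bound, note that $V^k-h\varphi^k=(1-\ell^{-1})V^k+\ell^{-1}V^{k-1}$. So $w=Y_j-V^k+h\varphi^k+\bar e_{j,k}$ is nonnegative, and $u^k-hA\varphi^k+Aw\le\eta_{jh}$. Lemma \ref{lem:step}(ii) gives $Y_{j+1}\ge V^k-\bar e_{j,k}-4\eps h$. This proves \eqref{recursion}.

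On the boundary of the index set, $e_{0,k}\le k\tau$ and w.o.p.\ $e_{j,0}\le(1+2\eps)jh$. For all real $s$,
\[
(1-\ell^{-1})s^2+\ell^{-1}(s+\tau)^2\le(s+h)^2+h\tau .
\]
Using this and the concavity of the square root, induction on $j$ in \eqref{recursion} gives
\[
e_{j,k}\le\big[(jh-k\tau)^2+jh\tau\big]^{1/2}+6\eps jh .
\]
Take $j=k\ell$ and use \eqref{CL}. Since $J$ is nondecreasing and $V$ is $1$-Lipschitz in time, w.o.p.
\[
\sup_{t\le T}\|J_t-V_t\|\le3T/\sqrt n+T/n+6\eps T+\Delta .
\]
As $n$ and $\eps$ are arbitrary, \eqref{uniform} follows.

\medskip
For the second assertion of the theorem, return to $\Z^d$ and set $k_N(y)=\sum_zp(z)[\chi(\frac{y+z}N)-\chi(\frac yN)]$. Since $\sum_y|\chi(\frac{y+z}N)-\chi(\frac yN)|\le C|z|N^{d-1}$, dominated convergence gives
\begin{equation}\label{kN}
\sum_y\big|k_N(y)-N^{-1}v\cdot\nabla\chi(y/N)\big|=o(N^{d-1}).
\end{equation}
The sum $\sum_y\chi(y/N)(\eta_t-u_t)(y)$ equals $\sum_yk_N(y)(J_t-V_t)(y)$ plus a martingale. At times of order $N$, this martingale has bounded jumps and predictable quadratic variation $O(N^d)$. Fix $\eps>0$ and take $T$ of order $N$. W.o.p.\ the martingale stays below $\eps N^d$. The same holds for the contribution of the sites with $y/N\in\operatorname{supp}\chi$, by \eqref{uniform}. It holds for the remaining sites by \eqref{kN}, since the $J_T(y)$ are dominated by independent Poisson variables with mean $T$. The Borel--Cantelli lemma concludes the proof.\qed

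\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Part (i) is proved in Appendix \ref{app:transfer}. For (ii) and (iii), take initial configurations with $\pi^N(\eta^N_0)\to\rho_0$; such configurations exist for every $\rho_0$. The functions $U^N(t,y)=N^{-1}V^N_{Nt}(y)$ belong to $\cL$ and solve
\begin{equation}\label{scaled}
\partial_tU^N=\alpha^N\,\Phi(\eta_0^N+NAU^N).
\end{equation}
By Theorem \ref{th:lattice}, it suffices to prove the convergence statements for $u^N$ and $U^N$. We show that every limit point is a solution, and then that solutions are unique. Here $G$ is again the Green function of $\Z$.

\subsection{Limit points}

Along a subsequence, $U^N(t,\lfloor N\cdot\rfloor)$ converges weakly-$*$ in $L^\infty(\R)$ to some $U(t,\cdot)$, for every $t$. By \eqref{kN}, $\pi^N(u^N_{Nt})$ converges in distributions, hence vaguely, to the nonnegative measure $\rho_t$ of \eqref{rhot}. So $U(t,\cdot)$ has locally bounded variation, and we take its right continuous version. Then $U(\cdot,x)\in\cL$, as a limit of averages over $[x,x+\delta]$.

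\begin{lemma}\label{lem:point}
If $t_N\to t$ and $y_N/N\to x$, all limit points of $U^N(t_N,y_N)$ lie between $U(t,x-)-\gamma\rho_t(\{x\})$ and $U(t,x-)$.
\end{lemma}

\begin{proof}
We may assume $t_N=t$. Let $\chi\in C^1_c(\R;[0,1])$ equal $1$ near $x$, and put $\chi_N=\chi(\cdot/N)$. Then $\chi_NU^N(t,\cdot)=G\nu_N$, where $\nu_N=-A(\chi_NU^N(t,\cdot))$, that is,
\[
\nu_N(y)=N^{-1}\chi_N(y)(\eta_0^N-u^N_{Nt})(y)-\sum_zp(z)[\chi_N(y-z)-\chi_N(y)]\,U^N(t,y-z).
\]
The last sum is $O(1/N)$ uniformly in $y$. Its $\ell^1$ norm outside $[-L,L]_N$ tends to $0$ for large fixed $L$. So the signed measures $\sum_y\nu_N(y)\delta_{y/N}$ are bounded and tight. By \eqref{kN}, they converge to $v\partial_x(\chi U(t,\cdot))$.

Take a small $\delta$ such that $x\pm\delta$ are regular, and split the sum $\sum_yG(y_N-y)\nu_N(y)$ into three parts. By \eqref{renewal}, the part $y<N(x-\delta)$ tends to $U(t,x-\delta)$, and the part $y>N(x+\delta)$ tends to $0$. With $O=[x-\delta,x+\delta]$, the middle part lies asymptotically between $-\gamma\rho_t(O)-C\delta$ and $\gamma\rho_0(O)+C\delta$. Let $\delta\to0$.
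\end{proof}

For $I=[a,b]_N$, let $\omega_N(y)$ be the probability that the first position outside $I$ of the reversed walk from $y$ is not in the strip $\Sigma=[Na-\sqrt N,Na)$. Thus $A\omega_N=0$ on $I$, and $\omega_N=\one_{\Sigma^c}$ outside $I$. For every $b'<b$,
\begin{equation}\label{exit}
\max_{[a,b']_N}\omega_N\longrightarrow0 .
\end{equation}
Indeed, the reversed walk tends to $-\infty$, so its maximal displacement to the right is finite. It jumps over $\Sigma$ with probability at most $\gamma\sum_{z>\sqrt N}zp(z)$.

\subsection{The maximum principle (S2)}

Take $s,t,a,b,\beta$ as in (S2). Choose $b'>b$ with $c>\beta$ on $[a,b']$, and let $I=[a,b']_N$. For large $N$, the function $r_N=R(\beta/\alpha^N)$ is uniformly bounded on $I$. Define
\[
S^N(t',y)=\beta t'+N^{-1}G\big[(\eta_0^N-r_N)\one_I\big](y).
\]
Then $\eta_0^N+NAS^N=r_N$ on $I$, so $S^N$ solves \eqref{scaled} there. It is uniformly bounded for $t'\le t$. Since $\rho_0$ is nonatomic, (E1) and \eqref{renewal} give
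\[
S^N(t',y_N)\longrightarrow\beta t'+\frac1v\int_a^x\big[\rho_0(dy)-\oR(y,\beta)\,dy\big]=U(t',x)-H_\beta(t',x)
\]
whenever $y_N/N\to x\in[a,b']$. Here we fix the additive constant in $H_\beta$ by integrating from $a$.

Let $L$ exceed the supremum of the numbers listed in (S2), with $b'$ in place of $b$. By Lemma \ref{lem:point}, for large $N$ we have $U^N\le S^N+L$ on $\{s\}\times I$ and on $[s,t]\times\Sigma$. For a large constant $C$, the inequality
\[
U^N\le S^N+L+C\omega_N
\]
therefore holds on $I$ at time $s$, and outside $I$ during $[s,t]$. Its right side solves \eqref{scaled} on $I$, so the inequality holds on $[s,t]\times I$. Evaluate it at $(t,\lfloor Nb\rfloor)$. By \eqref{exit} and Lemma \ref{lem:point}, we get $H_\beta(t,b)\le L$. The lower bound is obtained in the same way from $S^N+L'-C\omega_N$, with $L'$ below the infimum. Finally let $b'\downarrow b$. As $b$ is regular, the numbers coming from $x\in(b,b']$ tend to $H_\beta(s,b-)$. This proves (S2).

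\subsection{The transfer condition (S1)}

Fix $x\in\R$, $T>0$ and $\eps\in(0,1)$, and let $\sigma=U(\cdot,x-)$. Take $\delta>0$ such that $x-\delta$ is regular, and put
\[
I=[x-\delta,x+\delta]_N,\qquad I'=[x-\delta/2,x+\delta/2]_N,\qquad e_\delta=\delta+\max_{[0,T]}|U(\cdot,x-\delta)-\sigma| .
\]
Let $W^I$ and $W^{I'}$ be the maximal families with input $\sigma$ in the environment $\alpha^N$. With $\omega_N$ and $\Sigma$ associated with $I$, define
\[
\Omega=e_\delta+T\omega_N+N^{-1}G\big[(\eta^N_0+R(1-\eps))\one_I\big].
\]
Then $-NA\Omega=\eta_0^N+R(1-\eps)$ on $I$. We claim that for large $N$,
\begin{equation}\label{sandwich}
(1-\eps)W^I-\Omega\le U^N\le W^{I'}+\Omega\qquad\text{on }[0,T]\times\Z .
\end{equation}

On $\Sigma$, this follows from Lemma \ref{lem:point}, since $W^I\le\sigma$ and, by Lemma \ref{lem:transfer}(a), $W^{I'}\to\sigma$ uniformly there. Outside $I\cup\Sigma$ it holds because $\Omega\ge T$.

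On $I$, the function $Z=(1-\eps)W^I-\Omega$ satisfies $\eta_0^N+NAZ\ge R(1-\eps)$ and $\partial_tZ\le(1-\eps)\alpha^N$. It is thus a subsolution of \eqref{scaled}, and it is negative at time $0$. This gives the first inequality in \eqref{sandwich}.

For the second, let $D(y)=\max_{[0,T]}(U^N-W^{I'})(\cdot,y)$. Since $u^N\ge0$,
\[
U^N(\cdot,y)\le PW^{I'}(\cdot,y)+PD(y)+\eta_0^N(y)/N\qquad\text{on }[0,T].
\]
For $y\in I'$, the left side is $\alpha^N(y)$-Lipschitz, so we may apply $M_{\alpha^N(y)}$ to the first term on the right. By Lemma \ref{lem:transfer}(a), we obtain $D\le PD+\eta_0^N/N$ on all of $I$. Hence $D-\Omega$ is subharmonic on $I$ and nonpositive outside, so $D\le\Omega$. This proves \eqref{sandwich}.

Now average \eqref{sandwich} over $y\in[x+\delta/2,x+2\delta/3]_N$. By \eqref{renewal}, the average of $G(y-z)$ is at most $1/v+o(1)$ uniformly in $z\in\Z$. It equals $1/v+o(1)$ uniformly in $z\in I'$. The function $m$ of Lemma \ref{lem:transfer}(a) has total mass at most $vT$. So the average of $W^I$ is at least $\Gamma_I\sigma-o(1)$, and that of $W^{I'}$ is $\Gamma_{I'}\sigma+o(1)$. By \eqref{exit}, the average of $\Omega$ is asymptotically at most
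\[
e_\delta+\gamma\rho_0([x-\delta,x+\delta])+2\gamma\delta R(1-\eps),
\]
which vanishes with $\delta$. Letting $N\to\infty$ and then $\delta\to0$, we get from (E2) that $(1-\eps)\Gamma_x\sigma\le U(\cdot,x)\le\Gamma_x\sigma$ on $[0,T]$. This proves (S1).

\subsection{Uniqueness}

Let $U_1,U_2$ be two solutions with the same initial datum. Fix $T,\eps,\delta>0$ and define
\[
D(x)=\max_{0\le t\le T,\ s\in\R}\Big[U_1(t,x)-U_2(s,x)-\frac{(t-s)^2}{2\delta}-\eps t\Big]\in[0,T].
\]
Maximizers satisfy $s\le t$. The function $D$ is right continuous, and $D(x-)$ is given by the same formula with $U_i(\cdot,x-)$. For $r\ge0$ and $t\le T$,
\[
U_1(\cdot,x-)\le U_2(\cdot-r,x-)+r^2/(2\delta)+\eps t+D(x-)\qquad\text{on }[0,t].
\]
By (S1) and Lemma \ref{lem:transfer}(b), the same bound holds with $U_i(\cdot,x)$. Therefore $D(x)\le D(x-)$, and $x\mapsto D(x-)$ is upper semicontinuous. We shall prove that $D(x-)\le\delta/2$ for all $x$. This gives $U_1\le U_2+\eps T+\delta/2$ up to time $T$, and uniqueness follows.

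Suppose $D(x_1-)>\delta/2$. Put $\mu=\eps/(6v)$, and let $x_0$ maximize $D(x-)+\mu x$ over $x\le x_1$. Then
\begin{equation}\label{Dmax}
D(x_0-)>\delta/2,\qquad D(y-)\le D(x_0-)+\mu(x_0-y)\quad(y\le x_0).
\end{equation}
Let $(t_0,s_0)$ be a maximizer for $D(x_0-)$. We have $s_0>0$, since otherwise $D(x_0-)\le t_0-t_0^2/(2\delta)\le\delta/2$. Put $q=(t_0-s_0)/\delta\ge0$. Decreasing $t$ from $t_0$ and using Lemma \ref{lem:lip}, we find $q+\eps\le c_-(x_0)$. So the numbers
\[
\beta_1=q+2\eps/3,\qquad\beta_2=q+\eps/3
\]
stay below $c$, by a fixed margin, on an open interval with right endpoint $x_0$.

For $y$ in this interval or $y=x_0$, let $h_i(t,y)=H_{\beta_i}(t,y-)$ be built from $U_i$. Normalize by $h_1(t_0,x_0)=h_2(s_0,x_0)=0$. By \eqref{Rslope}, $\oR(\cdot,\beta_1)-\oR(\cdot,\beta_2)\ge\eps/3=2v\mu$. Let $r=\min(s_0,\eps\delta/3)$. Expanding the square in \eqref{Dmax}, we obtain for $t\in[t_0-r,t_0]$ and $s\in[s_0-r,s_0]$ that
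\begin{equation}\label{doubling}
h_1(t,y)-h_2(s,y)\le-\frac\eps6\,(t_0-t)-\frac\eps6\,(s_0-s)-\mu(x_0-y).
\end{equation}
In particular $h_1(t_0-r,x_0)\le-\eps r/6$ and $h_2(s_0-r,x_0)\ge\eps r/6$. Let $\rho^{(2)}$ be the measure associated with $U_2$. Choose $a<x_0$, regular for both solutions, and so close to $x_0$ that
\[
h_1(t_0-r,y)\le-\eps r/12,\qquad h_2(s_0-r,y)-\gamma\rho^{(2)}_{s_0-r}(\{y\})\ge\eps r/12\qquad(a<y<x_0).
\]
Apply (S2) to $U_1$ on $[t_0-r,t_0]\times[a,b]$ and to $U_2$ on $[s_0-r,s_0]\times[a,b]$, and let $b\uparrow x_0$ along regular points. Since $h_1(t_0,b)$ and $h_2(s_0,b)$ tend to $0$, we get
\[
\max_{[t_0-r,t_0]}h_1(\cdot,a)\ge0\ge\min_{[s_0-r,s_0]}h_2(\cdot,a).
\]
This contradicts \eqref{doubling} at $y=a$.

Hence the solution is unique, and the whole sequence converges. The convergence of the odometer at regular points follows from Lemma \ref{lem:point} and \eqref{uniform}, with a union bound over the sites $|y|\le N^2$.\qed

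\appendix
\section{Proofs of Lemma \ref{lem:transfer} and Theorem \ref{th:main}(i)}\label{app:transfer}

\emph{Proof of (a).} Write $W=W^I$. Replace $W(\cdot,y)$ at one site by $PW(\cdot,y)$ if $y\notin I$, or by $M_{\alpha(y)}[PW(\cdot,y)]$ if $y\in I$. This gives an admissible family that dominates $W$, so the equations hold by maximality. The family $(1-q)\sigma$ is admissible, so $0\le\sigma-W\le q\sigma$. By transience $P^nq\to0$, and therefore $\sigma-W=\sum_nP^nm=Gm$. The formula for $\Gamma_I$ follows from \eqref{renewal}.

\medskip\noindent\emph{Proof of (b).} Enlarging $I$ adds constraints, which gives the monotonicity. Let $W_1,W_2$ correspond to $\sigma_1,\sigma_2$, and put $D(y)=\max_{t\le T}[W_1(t,y)-W_2(t-r,y)]$. The operators $M_\beta$ are monotone and causal, and they commute with delays and with the addition of constants. So (a) gives $D\le PD$ and $D\le L+Tq$. Hence $D\le L+TP^nq\to L$.

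\medskip\noindent\emph{Proof of (c).} The constant family $M_\beta\sigma$ is admissible, which gives the lower bound. Let $q_0(y)=G(y-y_0)/\gamma$ be the probability of hitting $y_0$. It tends to $\vartheta$ as $y\to+\infty$. The function $\sigma-W$ is nonnegative and superharmonic, and it is at least $\sigma-M_\beta\sigma$ at $y_0$. Thus $W\le(1-q_0)\sigma+q_0M_\beta\sigma$. Under the additional hypothesis the right side is admissible, so equality holds.

\medskip\noindent\emph{Proof of Theorem \ref{th:main}(i).} Vague compactness gives (E1) along a subsequence. The set $\cL$ is compact and metrizable for locally uniform convergence, and the maps $\Gamma_I$ are equicontinuous by (b). By a diagonal argument we may assume that $\min_{[a,b]_N}\alpha^N$ and $\Gamma_{[a,b]_N}\sigma$ converge for all rational $a<b$ and all $\sigma\in\cL$. Both quantities are monotone in the interval. Inserting a rational interval between $[x-\delta/2,x+\delta/2]$ and $[x-\delta,x+\delta]$ gives (E2).\qed

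\section{Proof of Proposition \ref{prop:relax}}\label{app:relax}

\emph{Step one: reduction to the scheme.} Let $\bar\eta_0=\rho_0(\cdot/N)$ and $w=G(\eta_0^N-\bar\eta_0)$. This function vanishes at infinity and is harmonic outside a ball of radius $O(N)$. The sum of $G(y-z)^2$ over $z$ in this ball is $O(N)$. By Bernstein's inequality and the maximum principle, $\|w\|=o(N)$ in probability. Now $V-w$ solves the differential equation in \eqref{lattice} with $\bar\eta_0$ in place of $\eta^N_0$. So replacing $\eta^N_0$ by $\bar\eta_0$ changes $V$ by at most $2\|w\|$, and we make this replacement.

Fix $n$, and consider the scheme \eqref{scheme} on $\Z^d$ with time step $N\tau$. We shall prove that for each $k$,
\begin{equation}\label{goal}
\varphi^k(y)-\Phi(r_k(y/N))\to0\qquad\text{in probability, uniformly in }y .
\end{equation}
By \eqref{CL}, $N^{-1}V_{Nt}(\lfloor Nx\rfloor)$ is then within $2t/\sqrt n+o(1)$ of $U_n(x)=\tau\sum_{k=1}^n\Phi(r_k(x))$. So $(U_n)$ is uniformly Cauchy. Since $r_n+m_n=\rho_0-v\cdot\nabla U_n$, the proposition follows from \eqref{kN} and Theorem \ref{th:lattice}.

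\medskip\noindent\emph{Step two: concentration.} Apply $u^k-u^{k-1}=N\tau A\varphi^k$ at sites where $\varphi^k$ nearly attains its supremum. This shows that $\sup\varphi^k\le\sup\varphi^{k-1}$, with $\varphi^0=\alpha^N\Phi(\bar\eta_0)$. Hence $u^k\le\|\rho_0\|$ at all sites of rate $1$.

Let $q(y)$ be the expectation of $(1+1/(2N\tau))^{-\mathsf T}$, where $\mathsf T$ is the hitting time of $0$ by the reversed walk from $y$. Then $2N\tau Aq=q$ outside $0$. Adding $2^kN\tau q(\cdot-z)$ to $V^k$ thus gives a supersolution of the scheme outside $z$. By comparison, changing $\alpha^N(z)$ changes $V^k$ by at most $2^kN\tau q(\cdot-z)$, and $\varphi^k$ by at most $Cq(\cdot-z)$. We have $q\le G$ and $\sum q\le1+2N\tau$, so $\sum q^2=o(N)$ by \eqref{renewal}. The Efron--Stein inequality gives
\[
\operatorname{Var}\varphi^k(y)\le C\,\frac\lambda N\sum q^2\longrightarrow0 .
\]
Write $\bar\varphi^k=\E\varphi^k$.

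\medskip\noindent\emph{Step three: the mass at a defect.} Condition on $\alpha^N(y)=c_*$, and let primes refer to the environment with $\alpha^N(y)$ reset to $1$. By Step two, $\varphi'^k(y)=\bar\varphi^k(y)+o(1)$ in probability. The function $D^k=(V'^k-V^k)/N$ satisfies
\[
|D^k|\le CG(\cdot-y),\qquad-AD^k=(u^k-u'^k)/N .
\]
With probability tending to one, there is no other defect within any fixed distance of $y$. Every pointwise limit of $D^k(y+\cdot)$ is therefore harmonic outside $0$ and bounded by $CG$, so it is a multiple of $G$. With $\mu_k=u^k(y)/N\ge0$, which is bounded, this gives $D^k(y)=\gamma\mu_k+o(1)$. Consequently
\[
\gamma(\mu_k-\mu_{k-1})=\tau\big[\bar\varphi^k(y)-c_*\Phi(N\mu_k)\big]+o(1).
\]
Since $\Phi\le1$ and $\Phi(\infty)=1$, this forces $\mu_k=[\mu_{k-1}+\tau\gamma^{-1}(\bar\varphi^k(y)-c_*)]^++o(1)$.

\medskip\noindent\emph{Step four: identification.} Define $\bar m_k$ by the second equation in \eqref{relax}, with $\bar\varphi^k$ in place of $\Phi(r_k)$. Steps two and three give $\E u^k=R(\bar\varphi^k)+\bar m_k+o(1)$, uniformly on $\Z^d$. Taking expectations in the scheme, we get
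\begin{equation}\label{meanscheme}
R(\bar\varphi^k)+\bar m_k-N\tau A\bar\varphi^k=R(\bar\varphi^{k-1})+\bar m_{k-1}+o(1),
\end{equation}
where the right side is $\bar\eta_0+o(1)$ for $k=1$. Both in \eqref{meanscheme} and in \eqref{relax}, the zeroth order term increases with the unknown at rate at least $1$, by \eqref{Rslope}. Both equations are thus stable in the supremum norm. For \eqref{relax}, this and translation invariance show inductively that $\Phi(r_k)$ and $v\cdot\nabla\Phi(r_k)$ are bounded and uniformly continuous. Assume \eqref{goal} for all indices below $k$. A mollification of $\Phi(r_k)$, sampled at the points $y/N$, then satisfies \eqref{meanscheme} up to an error that vanishes as $N\to\infty$ and then the mollification radius tends to $0$. Stability and Step two give \eqref{goal} for $k$.\qed

\end{document}
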